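\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Maximum number of odd cycles in graphs\\ with a forbidden odd cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that there is a constant $k_0$ with the following property. If $k>\ell\ge3$ are odd, $k\ge k_0$, and $n$ is sufficiently large, then every $C_\ell$-free graph on $n$ vertices with the maximum number of $k$-cycles is a blow-up of $C_{\ell+2}$. For all but finitely many pairs $(k,\ell)$, this settles the structural part of a conjecture of Grzesik and Kielak that generalizes the pentagon problem of Erd\H{o}s. The extremal graphs were previously known only for $k=\ell+2$. The proof combines a positive semidefinite matrix, obtained by cloning vertices, with the stability method.
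\end{abstract}

\section{Introduction}

Erd\H{o}s~\cite{Erd84} conjectured in 1984 that a triangle-free graph on $n$ vertices contains at most $(n/5)^5$ pentagons. This was proved with flag algebras by Grzesik~\cite{Grz} and, independently, by Hatami, Hladk\'y, Kr\'al', Norine and Razborov~\cite{HHKNR}. Lidick\'y and Pfender~\cite{LP} later found the extremal graphs for every $n$. For large $n$ they are blow-ups of $C_5$. Here a \emph{blow-up} of a graph is obtained by replacing its vertices by independent sets, called \emph{parts}, and its edges by complete bipartite graphs.

Following Alon and Shikhelman~\cite{AS}, write $\ex(n,C_k,C_\ell)$ for the maximum number of copies of $C_k$ in a $C_\ell$-free graph on $n$ vertices. Let $k>\ell\ge3$ be odd. A blow-up of $C_{\ell+2}$ contains no $C_\ell$ and can have $\Omega(n^k)$ copies of $C_k$. So the problem is to find the leading coefficient and the extremal graphs.

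For $k=\ell+2\ge7$, Grzesik and Kielak~\cite{GK} proved that the balanced blow-up is asymptotically optimal, using a method of Kr\'al', Norin and Volec~\cite{KNV}. Beke and Janzer~\cite{BJ} showed that it is the only extremal graph when $n$ is large. A planar version was recently studied in~\cite{WGH}.

Grzesik and Kielak also conjectured that the balanced blow-up of $C_{\ell+2}$ is asymptotically optimal for every odd $k>\ell$. Beke and Janzer observed that unequal parts do better when $k$ is much larger than $\ell$. What remains is the structural part of the conjecture.

\begin{conjecture}[Grzesik and Kielak~\cite{GK}, with unrestricted part sizes]\label{con}
For all odd $k>\ell\ge3$, the value $\ex(n,C_k,C_\ell)$ is asymptotically attained by a blow-up of $C_{\ell+2}$.
\end{conjecture}

To our knowledge, no case with $k>\ell+2$ has been proved. The conjectured coefficient is as follows. For odd $k\ge g\ge5$, let
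\[
\tau(k,g)=\max_w\sum_{(i_1,\dots,i_k)}w_{i_1}\cdots w_{i_k},
\]
where the sum is over closed walks of length $k$ in $C_g$, and $w$ ranges over non-negative vertex weights with sum $1$.

For example, give every vertex weight $1/k$, and add $(k-g)/(2k)$ at each end of one edge. A walk that goes around the cycle once and spends its other steps on this edge shows that
\begin{equation}\label{eq:lower}
\tau(k,g)\ge k^{-g}\Big(\frac{k-g}{2k}\Big)^{k-g}\ge 2^{-k}(2k)^{-g}.
\end{equation}
Equal weights give at most $g(2/g)^k$, which is far smaller when $g$ is fixed and $k$ is large.

Our first theorem confirms Conjecture~\ref{con} for all but finitely many pairs $(k,\ell)$.

\begin{thm}\label{thm:asym}
There exists $k_0$ such that for all odd $k>\ell\ge3$ with $k\ge k_0$,
\[
\ex(n,C_k,C_\ell)=\Big(\frac{\tau(k,\ell+2)}{2k}+o(1)\Big)n^k\qquad\text{as }n\to\infty.
\]
\end{thm}

The constant $k_0$ does not depend on $\ell$. Our main result describes the extremal graphs.

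\begin{thm}\label{thm:exact}
Let $k>\ell\ge3$ be odd with $k\ge k_0$, and let $n$ be sufficiently large. Then every $C_\ell$-free graph on $n$ vertices with $\ex(n,C_k,C_\ell)$ copies of $C_k$ is a blow-up of $C_{\ell+2}$.
\end{thm}

We follow the strategy that Balogh, Hu, Lidick\'y, Pikhurko, Udvari and Volec~\cite{BHLPUV} used for monotone subsequences in permutations. There, positive semidefinite matrices restrict the local configurations of a nearly extremal graph, and this gives stability. Cloning shows that all vertices of an extremal graph contribute about equally, which removes the remaining defects.

Their matrices come from a flag algebra computation, which is not available when $k$ is unbounded. We obtain a positive semidefinite matrix from cloning itself, as the second derivative of the cycle count with respect to vertex weights. Variational arguments of this kind go back to Motzkin and Straus~\cite{MS} and Razborov~\cite{Raz}. The matrix shows that two vertices that rarely share a cycle behave like clones. We use it to find one place that every odd cycle must cross and where the graph is complete bipartite, or close enough to it. This determines the structure without finding the optimal part sizes.

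In Section~\ref{sec:dens} we restate the problem for weighted graphs, and in Section~\ref{sec:clone} we derive the cloning inequalities. Sections~\ref{sec:long} and~\ref{sec:short} treat long and short forbidden cycles, respectively, and finish the proof of Theorem~\ref{thm:asym}. Stability is proved in Section~\ref{sec:stab} and Theorem~\ref{thm:exact} in Section~\ref{sec:exact}.

\section{Graph Densities}\label{sec:dens}

From now on $g=\ell+2$ and $\tau=\tau(k,g)$. A graph is \emph{admissible} if it has no odd cycle, or equivalently no closed walk of odd length, shorter than $g$. It is \emph{$C_g$-colorable} if it has a homomorphism to $C_g$.

A \emph{weighted graph} $(G,\mu)$ is a finite graph with non-negative weights on its vertex set $V$. The total weight is $1$ unless we say otherwise. We write $\Gamma(v)$ for the neighborhood of $v$, and put $d(v)=\mu(\Gamma(v))$ and $\int_Sf=\sum_{v\in S}\mu(v)f(v)$. The weight of a pair $uv$ is $\mu(u)\mu(v)$. The total weight of all edges is $e(G,\mu)$, and that of the edges between disjoint sets $P,Q$ is $e(P,Q)$.

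Let $W_j(u,v)$ be the sum, over all walks of length $j$ from $u$ to $v$, of the product of the weights of the internal vertices. Define
\[
t_x=W_k(x,x),\qquad t=t(G,\mu)=\sum_x\mu(x)t_x .
\]
Thus $t$ is the total weight of the closed walks $(v_1,\dots,v_k)$, where such a walk has weight $\prod_i\mu(v_i)$. If $G$ is $C_g$-colorable, then $t\le\tau$.

\begin{thm}\label{thm:weighted}
If $k\ge k_0$ and $G$ is admissible, then $t(G,\mu)\le\tau$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:asym} from Theorem~\ref{thm:weighted}]
Blow-ups of $C_g$ give the lower bound. Now let $G$ be $C_\ell$-free of order $n$, and let $j\le\ell$ be odd. Then $G$ has $o(n^j)$ copies of $C_j$. Otherwise, by a theorem of Erd\H{o}s~\cite{Erd64}, it would contain a blow-up of $C_j$ with parts of size $\ell$, and hence $C_\ell$. By the graph removal lemma~\cite{EFR}, we can make $G$ admissible by deleting $o(n^2)$ edges. This destroys $o(n^k)$ copies of $C_k$. With uniform weights, the remaining graph has at most $tn^k/(2k)$ copies.
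\end{proof}

Suppose that all weights are positive. The operator $(Tf)(u)=\int_{\Gamma(u)}f$ is self-adjoint on $L^2(\mu)$. If $f_i$ is an orthonormal eigenbasis with eigenvalues $\lambda_i$, then
\begin{equation}\label{eq:spec}
W_j(u,v)=\sum_i\lambda_i^jf_i(u)f_i(v),\qquad \sum_i\lambda_i^2f_i(u)^2=d(u),\qquad \sum_i\lambda_i^2=2e(G,\mu).
\end{equation}
The largest eigenvalue $\lambda$ equals $\|T\|$ and has a non-negative eigenfunction. Let $x$ be a vertex where this function is largest. If $G$ is triangle-free, evaluating $T^2$ on this function at $x$ gives Nosal's inequality~\cite{Nos}. Together with the weighted form of Mantel's theorem~\cite{MS}, it reads
\begin{equation}\label{eq:nosal}
\lambda^2\le e(\Gamma(x),V\setminus\Gamma(x))\le e(G,\mu)\le\mu(V)^2/4 .
\end{equation}
This holds for any total weight.

We will use the following criterion for colorability.

\begin{lem}\label{lem:color}
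Color the vertices of $G$ red and blue, and let $X,Y$ be sets of red vertices. Suppose that every monochromatic edge joins $X$ to $Y$, and that every walk from $X$ to $Y$ without monochromatic edges has length at least $g-1$. Then $G$ is $C_g$-colorable.
\end{lem}

\begin{proof}
Delete the monochromatic edges. Let $f(v)$ be the distance from $X$ to $v$ if this distance is at most $g-1$. Otherwise let $f(v)=g-1$ if $v$ is red and $f(v)=g-2$ if $v$ is blue. Then $f$ changes by exactly one along each remaining edge. Also $f=0$ on $X$ and $f=g-1$ on $Y$.
\end{proof}

\section{Cloning Settings}\label{sec:clone}

Let $\tau^*\ge\tau$ be the supremum of $t(G,\mu)$ over all admissible weighted graphs. We call $(G,\mu)$ \emph{optimal} if
\begin{itemize}
\item $G$ is admissible and all weights are positive,
\item $\mu$ is a local maximum of $t(G,\cdot)$ among weightings of total weight $1$, and
\item $t(G,\mu)\ge(1-1/k)\tau^*$.
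\end{itemize}

\begin{prop}\label{prop:main}
If $k\ge k_0$, then every optimal weighted graph is $C_g$-colorable.
\end{prop}

Theorem~\ref{thm:weighted} follows. Indeed, take an admissible weighted graph with $t$ arbitrarily close to $\tau^*$, choose its best weighting, and delete the vertices of weight zero. The result is optimal, so $\tau^*=\tau$.

Until the end of Section~\ref{sec:short}, we fix an optimal $(G,\mu)$. The \emph{random walk} is a closed walk $(v_1,\dots,v_k)$ chosen with probability proportional to its weight. We write $\Pr_x$ for its law conditioned on $v_1=x$. Define
\[
\rho(u,v)=\frac1{(k-1)t}\sum_{j=1}^{k-1}W_j(u,v)W_{k-j}(u,v)\ge0 .
\]
Increasing the weight of a vertex amounts to adding clones of it. The next lemma records that this does not help.

\begin{lem}\label{lem:clone}
The following hold for all vertices $u,v,w,x$ and all $S\subseteq V$.
\begin{enumerate}
\item[(a)] We have $t_x=t$. Hence the random walk has on average $k\mu(S)$ terms in $S$.
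\item[(b)] The matrix $(1-\rho(u,v))_{u,v}$ is positive semidefinite. Hence $\rho(u,v)\le2$ and
\[|\rho(u,w)-\rho(v,w)|\le\sqrt{2\rho(u,v)}.\]
\item[(c)] Under $\Pr_x$, the expected number of $i\ge2$ with $v_i\in S$ is $(k-1)\int_S\rho(x,\cdot)\le2k\mu(S)$. In particular, $d(x)\ge1/k$.
\item[(d)] The random walk avoids $S$ with probability at most $2e^{-k\mu(S)}$.
\item[(e)] Let $P,Q$ be disjoint non-empty sets. Let $\mathcal E$ be the event that the walk has exactly one term in $P$ and exactly one in $Q$, and that these two terms are adjacent. Then $e(P,Q)\ge(1-1/k)\Pr(\mathcal E)\mu(P)\mu(Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
The homogeneous polynomial $\nu\mapsto t\,\nu(V)^k-t(G,\nu)$ has a local minimum at $\mu$. Its gradient there is $k(t-t_x)$ and its Hessian is $k(k-1)t(1-\rho)$. This gives (a) and positive semidefiniteness. So $1-\rho(u,v)=\langle z_u,z_v\rangle$ for some vectors of length at most $1$. They satisfy $\|z_u-z_v\|^2\le2\rho(u,v)$, and (b) follows.

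The identity in (c) is immediate from the definition of $\rho$. For the last statement of (c), take $S=\Gamma(x)$, which contains $v_2$ and $v_k$. The walks avoiding $S$ have total weight at most $(1-\mu(S))^k\tau^*$, which proves (d).

For (e), take an edge $uv$ with $u\in P$ and $v\in Q$. Move all the weight of $P$ to $u$ and all the weight of $Q$ to $v$. Considering the new weighting gives
\[
\tau^*\ge t\cdot\Pr(\mathcal E\text{ holds with the terms }u,v)\cdot\frac{\mu(P)\mu(Q)}{\mu(u)\mu(v)} .
\]
Multiply by $\mu(u)\mu(v)$ and sum over all such edges.
\end{proof}

\section{Long Forbidden Cycles}\label{sec:long}

Here we prove Proposition~\ref{prop:main} when $g>10^{-3}\log k$. Fix a small constant $\eta>0$, and let $k$ be large in terms of $\eta$. Then $g$ is large as well. Every odd cycle has at least $g$ vertices, and we first show that the random walk spends little more than $g$ steps on vertices of small degree.

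\begin{claim}\label{cl:light}
There is $\theta=\theta(\eta)>0$ such that the set $S=\{v:d(v)<\theta\}$ satisfies $k\mu(S)\le(1+\eta)g$. Moreover, with probability $1-o(1)$ the random walk has at most $(1+\eta)g$ terms in $S$.
\end{claim}

\begin{proof}
Let $\Lambda>1$ be a constant, put $\theta=1/(8\Lambda^2)$, and let $s$ be the number of terms in $S$. We show that for large $k$,
\begin{equation}\label{eq:moment}
\E\Lambda^s\le(C_0\Lambda)^g
\end{equation}
with an absolute constant $C_0$. For $\Lambda=(2C_0)^{1/\eta}$, the right side is $2^{-g}\Lambda^{(1+\eta)g}$. The claim then follows from the inequalities of Jensen and Markov.

Obtain $\mu'$ from $\mu$ by multiplying the weights in $S$ by $\Lambda$, so that $\E\Lambda^s=t(G,\mu')/t$. Let $L=\{v:d(v)<1/8\}\supseteq S$ and $y=\mu(L)$. The edges meeting $L$ have $\mu'$-weight at most $\Lambda^2\theta\mu(S)+\mu(L\setminus S)/8=y/8$. By~\eqref{eq:nosal}, the operator $T'$ of $(G,\mu')$ satisfies
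\[
\|T'\|^2\le(1-y)^2/4+y/8\le e^{-y/2}/4 .
\]
Put $z=2(1-1/k)e^{y/4}\le3$. Then $\sum_{j\ge0}z^j\|T'\|^j\le k$.

Fix a vertex $x$ and pass to the bipartite double cover of $G$. Its vertex set is $V\times\{0,1\}$, and $(u,0)(v,1)$ is an edge whenever $uv$ is. Both copies of $v$ get weight $\mu'(v)$, so the operator of the cover has norm $\|T'\|$. Let $M_i$ be the set of vertices at distance $i$ from $(x,0)$, and let $m_i=\mu'(M_i)$. Closed walks of length $k$ at $x$ correspond to walks of length $k$ from $(x,0)$ to $(x,1)$. These two vertices are at distance at least $g$.

Give every step an additional factor $z$, and consider walks of all lengths between these vertices. Split each walk at its first visits to $M_1,\dots,M_{g-1}$, and bound the pieces as follows.
\begin{itemize}
\item The first step contributes the function $z1_{M_1}$, of norm at most $3\sqrt{m_1}$.
\item For $1\le i\le g-2$, the walks from $M_i$ to $M_i$ inside $M_0\cup\dots\cup M_i$ contribute an operator of norm at most $1+9km_{i-1}m_i$. Indeed, such a walk is either trivial, or begins with a step to $M_{i-1}$ and ends with a step from $M_{i-1}$. Each of these two steps has norm at most $3\sqrt{m_{i-1}m_i}$, and the part between them has norm at most $k$.
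\item The step from $M_i$ to $M_{i+1}$ has norm at most $3\sqrt{m_im_{i+1}}$.
\item The final piece, from $M_{g-1}$ to $(x,1)$, contributes a function of norm at most $3k\sqrt\Lambda$.
\end{itemize}
We may assume that $m_i\le2\Lambda\le k$. Since $1+9kab\le(1+3\sqrt k\,a)(1+3\sqrt k\,b)$, the value $t_x'$ of $t_x$ in $(G,\mu')$ satisfies
\[
z^kt_x'\le3^gk^{O(1)}\prod_{i=1}^{g-2}m_i\big(1+3\sqrt k\,m_i\big)^2,
\]
where the exponent $O(1)$ is absolute.

If $M_i$ contains a copy of a vertex outside $L$, then $\mu(M_{i-1})+\mu(M_{i+1})\ge1/8$. This happens for at most $32$ indices, and their factors are at most $k^{O(1)}$. The other $m_i$ sum to at most $2\Lambda y$, and each of their factors is at most
\[
\frac{16\Lambda}{k}\exp\Big(\frac{km_i}{16\Lambda}+6\sqrt k\,m_i\Big).
\]
For large $k$, it follows that $z^kt'_x\le k^{O(1)}(48\Lambda/k)^ge^{ky/4}$. As $z^{-k}\le4\cdot2^{-k}e^{-ky/4}$, we get
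\[
t(G,\mu')\le k^{O(1)}2^{-k}(48\Lambda/k)^g.
\]
Now~\eqref{eq:moment} follows from~\eqref{eq:lower} and $k<e^{1000g}$.
\end{proof}

Let $r=\lfloor5\eta g\rfloor$. In the next two proofs, $O(1)$ may depend on $\eta$.

\begin{claim}\label{cl:tube}
There is an odd cycle $C$ in $G$, of length at most $g+r$, such that every vertex is within distance $r$ of $C$.
\end{claim}

\begin{proof}
Let $R=\lfloor\eta g\rfloor$. Every vertex $x$ lies on a closed walk of odd length. Some edge of this walk has both ends at the same distance from $x$, and this distance is at least $(g-1)/2$. Every third vertex on a shortest path from $x$ to this edge gives a new disjoint neighborhood. By Lemma~\ref{lem:clone}(c), the ball of radius $R$ around $x$ therefore has weight at least $\lfloor R/3\rfloor/k$.

Let $Z$ be a maximal set of vertices at pairwise distance more than $2R+2$. For each $x\in Z$, either its ball of radius $R$ lies in $S$, or its ball of radius $R+1$ has weight at least $\theta$. Hence $|Z|=O(1)$ by Claim~\ref{cl:light}. By Lemma~\ref{lem:clone}(d), with probability $1-o(1)$ the random walk meets all the balls of radius $R$ centered in $Z$. So we can fix a closed walk of length $k$ that has at most $(1+\eta)g$ terms in $S$ and passes within distance $3R+2$ of every vertex.

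Choose a maximal set of vertices outside $S$ with pairwise disjoint neighborhoods, and call them \emph{centers}. There are at most $1/\theta$ centers. Let $F$ be the connected subgraph formed by the walk together with a path of length at most two from each of its vertices outside $S$ to a center. Call a vertex of $F$ \emph{ordinary} if its distance in $F$ from every center exceeds two. Ordinary vertices lie on the walk and in $S$, so there are at most $(1+\eta)g$ of them. A shortest path in $F$ contains at most $5/\theta$ other vertices.

Let $C$ be a shortest odd cycle of $F$. It is isometric in $F$, so two shortest paths cover its vertices. Thus $|C|\le(1+\eta)g+O(1)$, and $C$ contains at least $g-O(1)$ ordinary vertices. At most $\eta g+O(1)$ ordinary vertices lie outside $C$, so every vertex of $F$ is within distance $\eta g+O(1)$ of $C$. The claim follows.
\end{proof}

\begin{claim}\label{cl:layers}
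There are disjoint sets $Q_1,\dots,Q_6$ with the following properties.
\begin{enumerate}
\item[(i)] For $2\le i\le5$, all neighbors of $Q_i$ lie in $Q_{i-1}\cup Q_{i+1}$.
\item[(ii)] For $1\le i\le5$, there is a red--blue coloring of $V$ in which $Q_i\cup Q_{i+1}$ is red and the monochromatic edges are exactly the edges between $Q_i$ and $Q_{i+1}$.
\item[(iii)] For all $i$, we have $1\le k\mu(Q_i)\le1+400\eta$.
\end{enumerate}
\end{claim}

\begin{proof}
Label the vertices of $C$ in order by $0,\dots,N-1$. Join every vertex $v$ to a vertex $\pi(v)$ of $C$ by a path of length $l(v)\le r$. Give $v$ the color $\kappa(v)\in\{0,1\}$ congruent to $\pi(v)+l(v)$ modulo $2$.

An edge $uv$ yields a walk of length $l(u)+l(v)+1$ from $\pi(u)$ to $\pi(v)$. One of the two arcs of $C$ between these vertices closes it to a walk of odd length, so this arc has length at least $g-2r-1$. The other arc has length at most $3r+1$, and this length has the parity of $l(u)+l(v)+1$. It follows that $uv$ is monochromatic exactly when this short arc uses the edge between $N-1$ and $0$. In that case $uv$ joins the sets
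\[
X=\{v:\pi(v)\le3r+1\}\quad\text{and}\quad Y=\{v:\pi(v)\ge N-3r-1\}.
\]

Let $G_0$ consist of the edges that are not monochromatic. Consider a walk in $G_0$ from $X$ to $Y$. The two paths to $C$ and the arc through $0$ close it to a walk of odd length, using at most $8r+2$ more edges. So its length is at least $g-8r-2$. Define
\[
h(v)=\min_{x\in X}\big(\operatorname{dist}_{G_0}(x,v)+\kappa(x)\big),\qquad P_i=\{v:h(v)=i\}.
\]
Where $h$ is finite, it has the parity of $\kappa$, so it changes by exactly one along each edge of $G_0$. Also $h\le1$ on $X$ and $h\ge g-8r-2$ on $Y$.

Let $2\le i\le g-8r-3$. Then all neighbors of $P_i$ lie in $P_{i-1}\cup P_{i+1}$. Swapping the colors on $\{v:h(v)\le i\}$ gives a coloring as in (ii) for the pair $P_i,P_{i+1}$. In particular, every closed walk of odd length meets $P_i$, so $k\mu(P_i)\ge1$.

At most $2/\theta$ of these sets $P_i$ contain a vertex outside $S$. By Claim~\ref{cl:light}, the sum of $k\mu(P_i)-1$ over the others is at most $43\eta g$. There are at least $g/8$ disjoint blocks of six consecutive sets contained in $S$, and one of these blocks satisfies (iii).
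\end{proof}

Let $N_i$ be the number of terms of the random walk in $Q_i$. By (ii), the walk always uses an edge between $Q_i$ and $Q_{i+1}$ for each $i\le5$. So $N_i\ge1$, and $\E(N_i-1)=O(\eta)$ by (iii). Lemma~\ref{lem:clone}(e) now shows that
\begin{equation}\label{eq:dense}
\text{the non-adjacent pairs between $Q_i$ and $Q_{i+1}$ have total weight $O(\eta/k^2)$.}
\end{equation}
Cloning turns this into a statement about every single vertex.

\begin{claim}\label{cl:two}
Every $x\in Q_2$ satisfies $\mu(\Gamma(x)\cap Q_3)\ge1/(3k)$. Symmetrically, every $x\in Q_5$ satisfies $\mu(\Gamma(x)\cap Q_4)\ge1/(3k)$.
\end{claim}

\begin{proof}
Let $x,q\in Q_2$. Suppose that a closed walk from $x$ has no later term in $(\Gamma(x)\cap Q_3)\cup(Q_1\setminus\Gamma(q))$. Then replacing its first term by $q$ gives a closed walk from $q$ with $v_2,v_k\in Q_1$. By Lemma~\ref{lem:clone}(a) and (c),
\[
\Pr\nolimits_q(v_2,v_k\in Q_1)\ge1-2k\mu(\Gamma(x)\cap Q_3)-2k\mu(Q_1\setminus\Gamma(q)).
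\]
Average this over $q\in Q_2$ according to $\mu$. The last term becomes $O(\eta)$ by~\eqref{eq:dense}. The left side becomes at most
\[
\frac{\E[N_2\,1_{N_1\ge2}]}{k\mu(Q_2)}\le\E(N_2-1)+\Pr(N_1\ge2)=O(\eta).
\]
The claim follows because $\eta$ is small.
\end{proof}

By Claim~\ref{cl:two} and~\eqref{eq:dense}, every vertex of $Q_2$ is joined to every vertex of $Q_5$ by a path of length three. Take the coloring in (ii) with $i=3$. A walk from $Q_4$ to $Q_3$ without monochromatic edges has even length. Its second vertex is in $Q_5$ and its penultimate vertex is in $Q_2$. Replacing its first and last edges by such a path gives a closed walk with one more edge, so the original walk has length at least $g-1$. By Lemma~\ref{lem:color}, $G$ is $C_g$-colorable. \qed

\section{Short Forbidden Cycles}\label{sec:short}

We now prove Proposition~\ref{prop:main} when $g\le10^{-3}\log k$. Fix a small constant $\omega>0$, and let $k$ be large in terms of $\omega$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and $o(1)$ refers to $k\to\infty$, uniformly in $g$ and $G$. Put $\eps_0=(\log k)^2/k$ and $\eps=(\log k)^3/k$.

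\subsection{Two eigenfunctions}

By~\eqref{eq:spec} and~\eqref{eq:nosal}, we have $t\le\lambda^{k-2}/2$. Hence~\eqref{eq:lower} gives $\lambda\ge1/2-O(\eps_0)$. Applying~\eqref{eq:nosal} again, we find a partition $V=V_1\cup V_2$ with $\mu(V_i)=1/2+O(\sqrt{\eps_0})$ such that $G$ differs from the complete bipartite graph on $V_1,V_2$ in pairs of total weight $O(\eps_0)$.

The operators of these two graphs differ by $O(\sqrt{\eps_0})$ in norm. So $T$ has eigenvalues $\lambda$ and $-\lambda'$ with $\lambda'=1/2+o(1)$, and all its other eigenvalues are $O(\sqrt{\eps_0})$. The corresponding unit eigenfunctions $\varphi\ge0$ and $\psi$ can be chosen within $o(1)$ of $1$ and $1_{V_1}-1_{V_2}$ in $L^2(\mu)$.

Write $d_i(u)=\mu(\Gamma(u)\cap V_i)$. Since $G$ is triangle-free, $d_1(u)d_2(u)=O(\eps_0)$. The eigenvalue equations give, uniformly in $u$,
\begin{equation}\label{eq:point}
\varphi(u)=2d(u)+o(1)\le1+o(1),\qquad\psi(u)=2(d_2(u)-d_1(u))+o(1).
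\end{equation}

Color $u$ red if $\psi(u)>0$, blue if $\psi(u)<0$, and arbitrarily otherwise. Let $L=\{u:\varphi(u)\le1-\omega\}$. Let $A$ and $B$ be the sets of red and blue vertices outside $L$. A vertex of $V_1\setminus A$ has non-neighbors of weight at least $\omega/3$ in $V_2$, and similarly for $V_2\setminus B$. Hence $\mu(L)\le\eps$, and the non-adjacent pairs between $A$ and $B$ have total weight at most $\eps$. By~\eqref{eq:point}, any two vertices of $A$ have a common neighbor, and so do any two vertices of $B$. Also, every vertex of $A$ is joined to every vertex of $B$ by a walk of length three.

Define
\[
\gamma=(\lambda/\lambda')^k-1,\qquad\alpha=\sqrt{1+\gamma}\,\varphi+\psi,\qquad\beta=\sqrt{1+\gamma}\,\varphi-\psi .
\]
By~\eqref{eq:spec}, the other eigenvalues contribute $O(\sqrt{\eps_0})^{j-2}$ to $W_j(u,v)$. For $j=k$ this is $O(t/k^2)$. Thus $t=(1+O(k^{-2}))\gamma\lambda'^k$, and in particular $\gamma\ge(2k)^{-g}/3$. Moreover, the cloning identity $t_u=t$ becomes
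\begin{equation}\label{eq:conic}
\alpha(u)\beta(u)=(1+O(k^{-2}))\gamma\qquad\text{for every }u\in V.
\end{equation}
So $\alpha$ and $\beta$ are positive.

\begin{claim}\label{cl:gamma}
We have $\gamma=O(k\eps^2)$. If $g\ge7$, then $\gamma=O(k\eps^4)$.
\end{claim}

\begin{proof}
It suffices to prove these bounds for $t/\lambda^k$. Let $s=4$ if $g\ge7$, and let $s=2$ if $g=5$. By~\eqref{eq:spec}, $W_j(u,v)\le\lambda^{j-2}$ for $j\ge2$. So the closed walks with $s$ cyclically consecutive terms in $L$ have total weight $O(k\eps^s\lambda^k)$.

Split any other closed walk of length $k$ at its terms in $A\cup B$. The segments have length at most $s$. As $k$ is odd, some segment either has odd length and both ends in the same one of $A,B$, or has even length and ends in different ones. Since $G$ is admissible, the walks of length two and three found above force this segment to have length $s$ and non-adjacent ends in $A$ and $B$. Such closed walks also have total weight $O(k\eps^s\lambda^k)$.
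\end{proof}

In particular, $\gamma=o(1)$, $t=(1+o(1))\gamma\lambda^k$ and $\lambda-\lambda'=O(\gamma/k)$. For $10g\le j\le k$, we have
\begin{equation}\label{eq:W}
W_j(u,v)=\lambda^j\varphi(u)\varphi(v)+(-\lambda')^j\psi(u)\psi(v)+O(\gamma\lambda^j/k^2).
\end{equation}
Take $j=k-1$, and note that $\alpha(u)\alpha(v)+\beta(u)\beta(v)\ge\gamma$ by~\eqref{eq:conic}. We obtain
\begin{equation}\label{eq:edge}
W_{k-1}(u,v)=(1+o(1))\frac t\gamma\big(\alpha(u)\alpha(v)+\beta(u)\beta(v)\big).
\end{equation}

\subsection{The case $g\ge7$}

Define the \emph{position} of a vertex by $\xi(u)=\frac12\log_k(\alpha(u)/\beta(u))$. It is non-negative on red vertices and non-positive on blue ones. Put $p(u)=\max\{\alpha(u),\beta(u)\}\ge\varphi(u)$. By~\eqref{eq:conic} and Claim~\ref{cl:gamma},
\[
p(u)=(1+o(1))\sqrt\gamma\,k^{|\xi(u)|}\le k^{|\xi(u)|-3/2+o(1)}.
\]
By~\eqref{eq:edge}, the terms $j=1$ and $j=k-1$ of $\rho(u,v)$ contribute $\Theta(k^{|\xi(u)+\xi(v)|-1})$ if $uv$ is an edge. They vanish otherwise. Since $\rho\le2$,
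\begin{equation}\label{eq:lip}
|\xi(u)+\xi(v)|\le1+o(1)\qquad\text{for every edge }uv.
\end{equation}

\begin{claim}\label{cl:rho}
If $|\xi(u)|\le0.6$ and $|\xi(v)|\le1.1$, then the terms $2\le j\le k-2$ contribute $O(k^{-0.18})$ to $\rho(u,v)$.
\end{claim}

\begin{proof}
For $j\ge10g$, equation~\eqref{eq:W} gives $W_j(u,v)=O(\lambda^jp(u)p(v))$. Suppose that, in addition, $(-1)^j\psi(u)\psi(v)\le0$. Then the main term of~\eqref{eq:W} is at most
\[
\lambda'^j\big((1+\gamma)\varphi(u)\varphi(v)-|\psi(u)\psi(v)|\big)=O\Big(\gamma\lambda^j\Big(\frac{p(u)}{p(v)}+\frac{p(v)}{p(u)}\Big)\Big).
\]
One of $j$ and $k-j$ satisfies this sign condition. Hence the terms with $10g\le j\le k-10g$ contribute $O(p(u)^2+p(v)^2)\le k^{-0.8+o(1)}$ in total.

For $2\le j<10g$, we use $W_j(u,v)\le d(u)$. The eigenvalue equation for $\varphi$ gives $d(u)\le\mu(L)+\varphi(u)\le k^{-0.9+o(1)}$. Also $\lambda^{-j}\le3^{10g}\le k^{0.011}$ and $p(u)p(v)=O(\gamma k^{1.7})$. So these terms and their mirror images contribute at most $k^{-0.9+0.011+1.7-1+o(1)}$.
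\end{proof}

Let $u_0$ minimize $|\xi|$. Since $G$ is not bipartite, it has a monochromatic edge. So $|\xi(u_0)|\le0.6$ by~\eqref{eq:lip}. Define
\[
U=\{u:\ |\xi(u)|\le0.6\text{ and }\rho(u_0,u)\le k^{-0.15}\}.
\]
Then $U\subseteq L$, so $k\mu(U)\le(\log k)^3$.

We check that every monochromatic edge $vw$ meets $U$. Assume that $|\xi(v)|\le|\xi(w)|$. If $|\xi(w)|\le0.6$, then one of $v,w$ is not adjacent to $u_0$, and this vertex belongs to $U$ by Claim~\ref{cl:rho}. Otherwise~\eqref{eq:lip} gives $|\xi(u_0)|\le|\xi(v)|\le0.4+o(1)$. Then $\rho(u_0,v)=O(k^{-0.18})$ whether or not $u_0v$ is an edge, and $v\in U$.

By Lemma~\ref{lem:clone}(b),
\begin{equation}\label{eq:twin}
\rho(u,w)=\rho(u_0,w)+O(k^{-0.075})\qquad\text{for all }u\in U\text{ and }w\in V.
\end{equation}
Let $v\notin U$. Every closed walk of length $k$ from $v$ meets $U$. By Lemma~\ref{lem:clone}(c), we have $\rho(u,v)\ge(\log k)^{-3}$ for some $u\in U$. By~\eqref{eq:twin}, $\rho(u,v)\ge k^{-o(1)}$ for all $u\in U$. Claim~\ref{cl:rho} now gives the following.
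\begin{equation}\label{eq:complete}
\begin{gathered}
\text{If $v\notin U$ and $|\xi(v)|\le1.1$, then every $u\in U$ is adjacent to $v$}\\
\text{and satisfies }|\xi(u)+\xi(v)|=1+o(1).
\end{gathered}
\end{equation}

Such a vertex $v$ exists. Indeed, by Lemma~\ref{lem:clone}(c), the random walk from $u_0$ has another term in $U$ with probability at most $(\log k)^3k^{-0.15}<1$. So some closed walk of length $k$ has exactly one term in $U$. A monochromatic edge of this walk has an end $v_0\notin U$, and $|\xi(v_0)|\le1+o(1)$ by~\eqref{eq:lip}.

By symmetry, assume that $v_0$ is red. By~\eqref{eq:complete}, $U\subseteq\Gamma(v_0)$, so $U$ is independent. Moreover, $\xi(u)=1-\xi(v_0)+o(1)\ge-o(1)$ for all $u\in U$.

Recolor all of $U$ red. Let $Y$ be the set of red vertices outside $U$ that have a neighbor in $U$. Every monochromatic edge now joins $U$ to $Y$. By~\eqref{eq:lip}, we have $0\le\xi\le1.1$ on $Y$. So $Y$ is completely joined to $U$ by~\eqref{eq:complete}. A walk from $U$ to $Y$ without monochromatic edges has even length and can be closed by one edge, so its length is at least $g-1$. By Lemma~\ref{lem:color}, $G$ is $C_g$-colorable. \qed

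\subsection{The case $g=5$}

This case needs a sharper lower bound than~\eqref{eq:lower}. Put $a=1/(2\sqrt k)$ and $b=(1-1/k)/2$, and give the vertices of $C_5$ the weights $1/k,\ a,\ b-a,\ b-a,\ a$ in cyclic order. The path formed by the last four vertices has largest eigenvalue
\[
\lambda_0\ge b-a^2/b=1/2-1/k-O(k^{-2}).
\]
Its unit eigenfunction for $\lambda_0$ is $1+o(1)$ at all four vertices, and its eigenvalues other than $\pm\lambda_0$ are $o(1)$. The closed walks that visit the first vertex exactly once therefore have total weight $2a^2(2+o(1))\lambda_0^{k-2}$. Hence
\begin{equation}\label{eq:five}
t\ge(1-1/k)\tau\ge(4e^{-2}-o(1))\,2^{-k}/k .
\end{equation}
In particular, $\gamma=\Omega(1/k)$. The eigenvalue equations give
\begin{equation}\label{eq:ab}
\lambda\alpha(u)=\int_{\Gamma(u)}\beta+O(\gamma/k),\qquad\lambda\beta(u)=\int_{\Gamma(u)}\alpha+O(\gamma/k).
\end{equation}
By~\eqref{eq:conic}, a red vertex with $\varphi\ge\omega$ has $\alpha=(2+o(1))\varphi$ and $\beta=(1+o(1))\gamma/(2\varphi)$. For blue vertices, $\alpha$ and $\beta$ exchange roles.

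Put $c_u=1-\varphi(u)^2$, $L_0=\{u:\varphi(u)\le2\omega\}$ and $L_1=L\setminus L_0$. The ends of a monochromatic edge $uv$ have disjoint neighborhoods, so $\varphi(u)+\varphi(v)\le1+o(1)$ by~\eqref{eq:point}. Thus, if one end is outside $L$, then the other is in $L_0$. If both ends are in $L$, then
\begin{equation}\label{eq:ratio}
\frac{2\varphi(u)\varphi(v)}{c_uc_v}\le\max_{\omega\le s\le1-\omega}\frac2{(1+s)(2-s)}+o(1)\le1-\frac\omega3 .
\end{equation}

Let $M$ be the sum of $\mu(u)\mu(v)\varphi(u)\varphi(v)$ over the non-adjacent pairs $u\in A$, $v\in B$. For $u\in L$, let $\nu(u)=k\mu(u)c_u$. Put
\[
m=4kM,\qquad\nu_0=\nu(L_0),\qquad\nu_1=\nu(L_1),\qquad\sigma=m+\nu_0+\nu_1 .
\]

\begin{claim}\label{cl:five}
We have $k\gamma=4+O(\omega)$, $\sigma=2+O(\omega)$ and $\nu_1=O(\omega)$. Both $m$ and $\nu_0$ are $1+O(\sqrt\omega)$.
\end{claim}

\begin{proof}
Let $f=\int_L\varphi^2$. Multiply the eigenvalue equation by $\varphi$, integrate it over $A\cup B$ and over $L$, and subtract. Using the Cauchy--Schwarz inequality, we obtain
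\[
\lambda(1-2f)\le2\int_A\varphi\int_B\varphi-2M\le\tfrac12(1-\mu(L))(1-f)-2M .
\]Thus $2\lambda\le1-\sigma/k+O(\eps^2)$, and
\begin{equation}\label{eq:cost}
\lambda^k\le(1+o(1))2^{-k}e^{-\sigma}.
\end{equation}
Comparing this with~\eqref{eq:five} gives $k\gamma/4\ge(1-o(1))e^{\sigma-2}$.

On the other hand, every closed walk of length $k$ uses a monochromatic edge. So~\eqref{eq:edge} implies that
\[
\gamma\le(2+o(1))k\sum_{uv\text{ monochromatic}}\mu(u)\mu(v)\big(\alpha(u)\alpha(v)+\beta(u)\beta(v)\big).
\]
For an edge inside $L$, the bracket is at most $(4+o(1))\varphi(u)\varphi(v)$.

Every other monochromatic edge joins some $u\in L_0$ to $A\cup B$. Suppose that $u$ is red; the blue case is symmetric. Then $\alpha(u)\ge(1-o(1))\sqrt\gamma$, which is much larger than $\eps+\gamma$. So~\eqref{eq:ab} gives $\alpha(u)=(4+o(1))\int_{\Gamma(u)\cap B}\varphi$. The edges from $u$ to $A$ therefore contribute
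\[
(8+o(1))\mu(u)\int_{\Gamma(u)\cap A}\varphi\int_{\Gamma(u)\cap B}\varphi\le(8+o(1))\mu(u)M,
\]
where we used that $\Gamma(u)$ is independent.

Let $E$ be the sum of $\nu(u)\nu(v)$ over the monochromatic edges that lie inside $L$ but not inside $L_0$. We use~\eqref{eq:ratio} for these edges, and $\varphi^2=O(\omega^2)$ on $L_0$. This yields
\[
k\gamma/4\le m\nu_0+(1-\omega/3)E+O(\omega^2\sigma^2).
\]
Take the edges counted by $E$, and add a new vertex of weight $m$ joined to $L_0$. The resulting graph is triangle-free, so $m\nu_0+E\le\sigma^2/4$ by~\eqref{eq:nosal}. Altogether,
\[
(1-o(1))e^{\sigma-2}\le k\gamma/4\le\big(1+O(\omega^2)\big)\sigma^2/4-\omega E/3 .
\]
The function $4e^{\sigma-2}/\sigma^2$ on $(0,\infty)$ has a unique minimum, which equals $1$, is attained at $\sigma=2$, and is non-degenerate. Hence $\sigma=2+O(\omega)$, $E=O(\omega)$ and $k\gamma=4+O(\omega)$. It follows that $m\nu_0\ge1-O(\omega)$, which gives the remaining assertions.
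\end{proof}

Consequently $\mu(L_0)=(1+O(\sqrt\omega))/k$ and $\mu(L_1)=O(1/k)$.

\begin{claim}\label{cl:gap}
Every vertex $u\notin L_0$ satisfies $\varphi(u)=1-O(\omega)$.
\end{claim}

\begin{proof}
We may assume that $u\in L_1$ and that $u$ is red, so it has no neighbor in $A$. Since $\varphi$ is close to $1$ in $L^2(\mu)$, we have $\int_{\Gamma(u)\cap B}\alpha=\gamma(\varphi(u)/4+o(1))$. Thus~\eqref{eq:ab} gives
\[
\frac{\gamma c_u}{4\varphi(u)}=\int_{\Gamma(u)\cap L}\alpha+o(\gamma).
\]
The neighbors in $L_0$ contribute $O(\omega/k)$ to the integral, and the blue neighbors in $L_1$ contribute $o(1/k)$. By~\eqref{eq:ratio}, the red neighbors in $L_1$ contribute $O(\nu_1/k)\,c_u/\varphi(u)$. By Claim~\ref{cl:five}, $c_u/\varphi(u)=O(\omega)$.
\end{proof}

Let $A'$ and $B'$ be the sets of red and blue vertices outside $L_0$. Both are independent by Claim~\ref{cl:gap}. On $A'$ we have $\alpha=2+O(\omega)$ and $\beta=(1/2+O(\omega))\gamma$, and symmetrically on $B'$. Each vertex of $A'\cup B'$ has non-neighbors of weight $O(\omega)$ in the opposite set. So the non-adjacent pairs between $A'$ and $B'$ have total weight
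\[
M'\le(1+O(\sqrt\omega))/(4k).
\]

For $u\in L_0$, put $x_u=\mu(\Gamma(u)\cap A')$ and $y_u=\mu(\Gamma(u)\cap B')$. Both $\alpha(u)$ and $\beta(u)$ are $O(\omega)$, so by~\eqref{eq:conic} both are $\Omega(1/(k\omega))$. Now~\eqref{eq:ab} gives
\begin{equation}\label{eq:xy}
\alpha(u)=(4+O(\omega))y_u,\qquad\beta(u)=(4+O(\omega))x_u .
\end{equation}
Hence $x_uy_u=(1+O(\omega))/(4k)>M'/2$. All pairs between $\Gamma(u)\cap A'$ and $\Gamma(u)\cap B'$ are non-adjacent. Therefore any two vertices of $L_0$ have a common neighbor, and $L_0$ is independent.

\begin{claim}\label{cl:half}
If $v\in A'\cup B'$ has a neighbor in $L_0$, then $\mu(\Gamma(v)\cap L_0)>\mu(L_0)/2$.
\end{claim}

\begin{proof}
By symmetry, it suffices to consider $A'$. Let $I=\int_{B'}\beta=1+O(\omega)$ and $I'=\int_{B'}\alpha=(1/4+O(\omega))\gamma$. For any $v\in A'$, put
\[
y=\mu(B'\setminus\Gamma(v))=O(\omega),\qquad s=\gamma^{-1}\int_{\Gamma(v)\cap L_0}\alpha=O(\omega).
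\]
By~\eqref{eq:ab},
\begin{align*}
\lambda\alpha(v)/I&=1-(2+O(\omega))y+O(1/k),\\
\lambda\beta(v)/I'&=1-(2+O(\omega))y+(4+O(\omega))s+O(1/k).
\end{align*}
Multiplying these and using~\eqref{eq:conic}, we get
\[
\frac{\lambda^2\gamma}{II'}=1-(4+O(\omega))y+(4+O(\omega))s+O(1/k).
\]
The left side does not depend on $v$. Since $M'=O(1/k)$, some vertex of $A'$ has $y=O(1/k)$. So the left side is at least $1-O(1/k)$. It follows that every $v\in A'$ satisfies $s\ge(1-O(\omega))y-O(1/k)$.

Now suppose that $v$ has a neighbor in $L_0$. Each such neighbor $u$ satisfies $y\ge y_u=\Omega(1/(k\omega))$, so $s\ge(1-O(\omega))y$. Also, \eqref{eq:xy} gives $\gamma s\le(4+O(\omega))y\,\mu(\Gamma(v)\cap L_0)$. Thus
\[
\mu(\Gamma(v)\cap L_0)\ge(1-O(\omega))\gamma/4>\mu(L_0)/2.\qedhere
\]
\end{proof}

Let $X\subseteq A'$ and $Y\subseteq B'$ consist of the vertices with a neighbor in $L_0$. By Claim~\ref{cl:half}, any $x\in X$ and $y\in Y$ have a common neighbor, so they are not adjacent. The sets
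\[
L_0,\quad X,\quad B'\setminus Y,\quad A'\setminus X,\quad Y,
\]
in this cyclic order, form a $C_5$-coloring of $G$. This completes the proofs of Proposition~\ref{prop:main} and of Theorems~\ref{thm:weighted} and~\ref{thm:asym}. \qed

\section{Stability Property}\label{sec:stab}

From now on $k\ge k_0$ and $g$ are fixed, and constants may depend on them. Let $\Delta(G,\mu)$ be the minimum, over all blow-ups $K$ of $C_g$ on the vertex set $V$, of the total weight of the pairs on which $G$ and $K$ differ. Empty parts are allowed. Note that $\Delta$ is continuous in $\mu$.

\begin{thm}\label{thm:stab}
For every $\eps>0$ there is $\eta>0$ such that every admissible weighted graph with $t(G,\mu)>\tau-\eta$ satisfies $\Delta(G,\mu)\le\eps$.
\end{thm}

We need two observations about an admissible weighted graph with $t\ge\tau-\eta$, where $\eta$ is small. First, adding weight $s$ to a vertex $x$ gives $t+kst_x\le\tau(1+s)^k$ by Theorem~\ref{thm:weighted}. Taking $s=\sqrt\eta$, we get
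\begin{equation}\label{eq:vertex}
t_x\le\tau+O(\sqrt\eta)\qquad\text{for every vertex }x.
\end{equation}

Second, suppose that $G$ is $C_g$-colorable. Every closed walk of odd length meets all color classes, so each class has weight at least $b=\tau/(2k)$. Adding the missing edges between consecutive classes increases $t$ by at least $b^{k-2}$ times their total weight. Hence
\begin{equation}\label{eq:missing}
\Delta(G,\mu)=O(\eta).
\end{equation}

\begin{lem}\label{lem:clean}
There is $\delta>0$ with the following property. Let $t(G,\mu)\ge\tau-\delta$ and $\Delta(G,\mu)\le\delta$. Suppose either that $G$ is admissible, or that $G$ is $C_\ell$-free, has at least $1/\delta$ vertices and has uniform weights. Then the vertices $x$ with $t_x\ge\tau-\delta$ induce a $C_g$-colorable graph.
\end{lem}

\begin{proof}
In this proof, $o(1)$ refers to $\delta\to0$. Let $K$ be a blow-up attaining $\Delta(G,\mu)$, with parts $V_i$ for $i\in\mathbb Z_g$. Then $t(K,\mu)\ge\tau-o(1)$, so all parts have weight at least $b$.

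Say that $x$ \emph{sees} $V_i$ if $\mu(\Gamma(x)\cap V_i)\ge\delta^{1/3}$. Suppose that $x$ sees $V_i$ and $V_j$, where $j-i\notin\{0,2,-2\}$. Then $C_g$ has a walk of length $g-4$ from $i$ to $j$. Choose independent $\mu$-random vertices from the parts along this walk, taking the first and the last inside $\Gamma(x)$. With probability $1-o(1)$ they form, together with $x$, a closed walk of length $\ell$ in $G$. In the uniform case its vertices are also distinct with probability $1-o(1)$. This is a contradiction. Therefore, for some $i$, the vertex $x$ sees no parts other than $V_{i-1}$ and $V_{i+1}$. We call $i$ the \emph{type} of $x$.

Let $y$ be the weight of the non-neighbors of $x$ in $V_{i-1}\cup V_{i+1}$. Compare $x$ with a vertex of $V_i$ in $K$, and apply~\eqref{eq:vertex} to $K$. This gives $t_x\le\tau-b^{k-2}y+o(1)$. So $t_x\ge\tau-\delta$ forces $y=o(1)$.

Finally, take two such vertices of types $i$ and $j$ with $j-i\ne\pm1$. Then $C_g$ has a walk of length $g-3$ from $i$ to $j$. The same random choice gives a walk of length $\ell-1$ between the two vertices, and it is a path in the uniform case. So they are not adjacent. Thus the types form a $C_g$-coloring.
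\end{proof}

We pass from this local statement to Theorem~\ref{thm:stab} by a continuity argument. Similar reductions appear in~\cite{NY} and~\cite{LPSS}.

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
We may assume that $\eps<\delta$. Let $\eta$ be small, and consider any weighting $\nu$ of $G$ with $t(G,\nu)\ge\tau-\eta$. By~\eqref{eq:vertex}, the vertices with $t_x<\tau-\delta$ have total weight $O(\sqrt\eta)$. If $\Delta(G,\nu)\le\delta$, then deleting the edges at these vertices leaves a $C_g$-colorable graph by Lemma~\ref{lem:clean}. In that case~\eqref{eq:missing} gives $\Delta(G,\nu)=O(\sqrt\eta)$, which is at most $\eps$. So $\Delta(G,\cdot)$ takes no value in $(\eps,\delta]$ on the compact set $\{\nu:t(G,\nu)\ge\tau-\eta\}$.

Let $D$ be the connected component of this set that contains $\mu$, and let $\nu^*$ maximize $t(G,\cdot)$ on $D$. Since $t(G,\nu^*)>\tau-\eta$, the weighting $\nu^*$ is a local maximum. After deleting the vertices of weight zero, $(G,\nu^*)$ is optimal. By Proposition~\ref{prop:main} and~\eqref{eq:missing}, we have $\Delta(G,\nu^*)\le\eps$. By continuity, $\Delta(G,\cdot)\le\eps$ on all of $D$.
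\end{proof}

\section{Exact Result}\label{sec:exact}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $G$ be an extremal $C_\ell$-free graph on $n$ vertices with uniform weights $\mu$. Now $o(1)$ refers to $n\to\infty$. As in Section~\ref{sec:dens}, deleting $o(n^2)$ edges gives an admissible graph $G'$ with $t(G',\mu)=\tau-o(1)$. By Theorem~\ref{thm:stab}, we have $\Delta(G,\mu)=o(1)$.

Let $Z$ be the set of vertices with $t_x<\tau-\delta$ in $G$. Applying~\eqref{eq:vertex} to $G'$ shows that $|Z|=o(n)$. By Lemma~\ref{lem:clean}, the graph $G-Z$ is a spanning subgraph of a blow-up $K$ of $C_g$.

Suppose that $Z\ne\emptyset$. At most $|Z|(\tau-\delta)n^{k-1}/2$ copies of $C_k$ in $G$ meet $Z$. The graph $K$ has $(\tau/(2k)-o(1))n^k$ copies of $C_k$, so some vertex of $K$ lies in at least $(\tau/2-o(1))n^{k-1}$ of them. Add $|Z|$ clones of this vertex to $K$. We obtain a blow-up of $C_g$ on $n$ vertices with more $k$-cycles than $G$, a contradiction.

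Hence $Z=\emptyset$ and $G\subseteq K$. All parts of $K$ have size $\Omega(n)$, so every edge of $K$ lies in a $k$-cycle. By extremality, $G=K$.
\end{proof}

\section{Conclusion}

We proved Conjecture~\ref{con} for all $k\ge k_0$ and every odd $\ell<k$, and showed that all large extremal graphs are blow-ups. We have not estimated $k_0$. The finitely many pairs with $\ell+2<k<k_0$ remain open.

In general, the coefficient $\tau(k,g)$ is given as the maximum of an explicit polynomial, not in closed form. For triangle-free graphs the proof also gives its asymptotics. Combining~\eqref{eq:five}, \eqref{eq:cost} and Claim~\ref{cl:five}, and letting $\omega$ tend to zero, we obtain
\[
\lim_{n\to\infty}\frac{\ex(n,C_k,C_3)}{(n/2)^k}=\frac{2e^{-2}+o(1)}{k^2}\qquad\text{as }k\to\infty\text{ through odd values}.
\]
It would be interesting to know exactly for which pairs $(k,g)$ the maximum $\tau(k,g)$ is attained by equal weights.

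\begin{thebibliography}{99}

\bibitem{AS} N. Alon and C. Shikhelman. Many $T$ copies in $H$-free graphs. \emph{J. Combin. Theory Ser. B}, 121:146--172, 2016.

\bibitem{BHLPUV} J. Balogh, P. Hu, B. Lidick\'y, O. Pikhurko, B. Udvari, and J. Volec. Minimum number of monotone subsequences of length 4 in permutations. \emph{Combin. Probab. Comput.}, 24:658--679, 2015.

\bibitem{BJ} C. Beke and O. Janzer. On the generalized Tur\'an problem for odd cycles. \emph{SIAM J. Discrete Math.}, 38:2416--2428, 2024.

\bibitem{Erd64} P. Erd\H{o}s. On extremal problems of graphs and generalized graphs. \emph{Israel J. Math.}, 2:183--190, 1964.

\bibitem{Erd84} P. Erd\H{o}s. On some problems in graph theory, combinatorial analysis and combinatorial number theory. In \emph{Graph Theory and Combinatorics (Cambridge, 1983)}, pages 1--17. Academic Press, 1984.

\bibitem{EFR} P. Erd\H{o}s, P. Frankl, and V. R\"odl. The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent. \emph{Graphs Combin.}, 2:113--121, 1986.

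\bibitem{Grz} A. Grzesik. On the maximum number of five-cycles in a triangle-free graph. \emph{J. Combin. Theory Ser. B}, 102:1061--1066, 2012.

\bibitem{GK} A. Grzesik and B. Kielak. On the maximum number of odd cycles in graphs without smaller odd cycles. \emph{J. Graph Theory}, 99:240--246, 2022.

\bibitem{HHKNR} H. Hatami, J. Hladk\'y, D. Kr\'al', S. Norine, and A. Razborov. On the number of pentagons in triangle-free graphs. \emph{J. Combin. Theory Ser. A}, 120:722--732, 2013.

\bibitem{KNV} D. Kr\'al', S. Norin, and J. Volec. A bound on the inducibility of cycles. \emph{J. Combin. Theory Ser. A}, 161:359--363, 2019.

\bibitem{LP} B. Lidick\'y and F. Pfender. Pentagons in triangle-free graphs. \emph{European J. Combin.}, 74:85--89, 2018.

\bibitem{LPSS} H. Liu, O. Pikhurko, M. Sharifzadeh, and K. Staden. Stability from graph symmetrisation arguments with applications to inducibility. \emph{J. London Math. Soc.}, 108:1121--1162, 2023.

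\bibitem{MS} T. S. Motzkin and E. G. Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canad. J. Math.}, 17:533--540, 1965.

\bibitem{NY} S. Norin and L. Yepremyan. Tur\'an number of generalized triangles. \emph{J. Combin. Theory Ser. A}, 146:312--343, 2017.

\bibitem{Nos} E. Nosal. \emph{Eigenvalues of graphs}. Master's thesis, University of Calgary, 1970.

\bibitem{Raz} A. Razborov. Flag algebras. \emph{J. Symbolic Logic}, 72:1239--1282, 2007.

\bibitem{WGH} Y. Wang, E. Gy\H{o}ri, and Z. He. The maximum number of odd cycles in planar graphs forbidding shorter odd cycles. arXiv:2607.09624, 2026.

\end{thebibliography}

\end{document}
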